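\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Best constants for mixed character sums]{The best constants for mixed character sums modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=\sum_{x=1}^{p^m}\chi(g(x))e_{p^m}(f(x))$, where $f,g$ are rational functions over $\Q$ and $m\ge2$. Let $D$ be $\deg(f)$ plus the number of points of $\mathbb C$ that are poles of $f$, or zeros or poles of $g$. If $f$ is nonconstant mod $p$, or if $\chi$ is primitive and $g$ is not a $p$-th power mod $p$, we prove that
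$$|S|\le 2^{13/9}\cos\tfrac{\pi}{8}\cos\tfrac{\pi}{64}\cdot p^{m(1-\frac1D)}.$$
This constant, $2.51138\ldots$, is attained. We also find the best constant for odd primes, which is $2.27956\ldots$. The same constants serve for degenerate sums, and this answers a question of Cochrane and Granville.
\end{abstract}
\maketitle

\section{Introduction}

Hua \cite{hua} showed that a complete exponential sum mod $p^m$, formed with a polynomial of degree $d$ that is nonconstant mod $p$, is $O_d(p^{m(1-1/d)})$. Cochrane and Zheng \cite{cz2} obtained this with the absolute constant $4.41$, and Cochrane \cite{c25} lowered the constant to $2.815$. Here we determine the best constant for the wider class of sums
\begin{equation}\label{sum}
S=S(\chi,g,f,p^m)=\sum_{x=1}^{p^m}\chi(g(x))e_{p^m}(f(x)).
\end{equation}
In \eqref{sum}, $\chi$ is a multiplicative character mod $p^m$, $e_{p^m}(x)=e^{2\pi ix/p^m}$, and $f=f_+/f_-$, $g=g_+/g_-$ are quotients of coprime integer polynomials. The variable is restricted to the \emph{domain} $p\nmid f_-(x)g_+(x)g_-(x)$. Write $\deg(f)=\max\{\deg f_+,\deg f_-\}$, write $\deg_p(f)$ for the degree of the reduction of $f$ mod $p$, and put
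$$D:=\deg(f)+\mathcal Z(f_-g_+g_-),$$
where $\mathcal Z$ counts distinct complex zeros. Prime moduli are covered by the work of Weil, so the case of interest is $m\ge2$.

Cochrane and Granville \cite[Theorem 1.1]{cg} proved that if $\deg_p(f)>0$ then
$$|S|\le3\deg_p(f)^{1/D}p^{m(1-1/D)},$$
with $2^{5/3}$ in place of $3$ when $p=2$. This gives the absolute constants $4.32\ldots$ for odd $p$ and $4.57\ldots$ for $p=2$. When $\chi$ is primitive and $\deg_p(g)>0$ they have a similar bound, whose constant grows with $\deg_p(g)$. They note that the exponent cannot be improved, so what remains is the constant. Set
\begin{align*}
C_2&:=2^{13/9}\cos\frac\pi8\,\cos\frac\pi{64}=2.51138\ldots,\\
C_p&:=3^{-6/5}\,\big|2+e^{2\pi i/9}\big|\,\big|2+e^{2\pi i/729}\big|=2.27956\ldots\qquad(p\text{ odd}).
\end{align*}

\begin{theorem}\label{main}
Let $p$ be a prime and $m\ge2$. Suppose that $\deg_p(f)>0$, or that $\chi$ is primitive and $g$ is not a $p$-th power mod $p$. Then
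\begin{equation}\label{mainub}
|S(\chi,g,f,p^m)|\le C_p\,p^{m(1-\frac1D)}.
\end{equation}
Equality holds for a sum mod $2^{22}$ with $D=9$, and for a sum mod $3^{18}$ with $D=10$.
\end{theorem}

Thus $C_2$ is the best constant valid for all primes, and $C_3$ is the best constant valid for all odd primes. With $g=1$, the theorem also improves the constant $2.815$ for polynomials. We do not determine the best constant for polynomials alone, or for an individual prime $p\ge5$.

The example $f=0$, $g=X^{p^{m-1}(p-1)}$ shows that $p$-th powers cannot simply be admitted in Theorem \ref{main}. They are covered by the following corollary, which sharpens the remaining parts of \cite[Theorem 1.1 and Corollary 1.1]{cg}. As there, $\Delta$ is $\deg(f)+\deg(g)$ if $f,g$ are polynomials and twice this otherwise, so that $D\le\Delta$.

\begin{corollary}\label{cor}
If $m\ge2$, $\chi$ is primitive and $\deg_p(g)>0$, then $|S|\le C_p\,p^{m(1-\frac1\Delta)}$ and
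$$|S|\le\max\{C_p\deg_p(g)^{\frac1D},\ \deg_p(g)^{\frac2D}\}\,p^{m(1-\frac1D)}.$$
The second term of the maximum may be omitted when $p=2$.
\end{corollary}

We deduce Theorem \ref{main} from Theorem \ref{degen}, which includes degenerate sums and answers \cite[Question 3.1]{cg}.

Our proof rests on Hua's descent, in the form based on critical points that was developed in \cite{cz1,c02,cg}. For polynomials, the descent gives the bound $\lambda_pp^{t/d}p^{m(1-1/d)}$ of \cite{c25}, where $p^t\|f'$, $\lambda_2=2^{19/17}$ and $\lambda_3=3^{3/5}$; see \cite[Theorem 6.2]{ckosw} for the precise statement. We add two ingredients. One bounds $t$ by the number of poles of $(f'+cg'/g)\,dX$ in a single residue class. The other uses finite differences to measure exactly the cancelation in the few configurations where the descent loses too much. The extremal sums are modelled on the polynomials of Hua and Mit'kin that are periodic mod $p^m$; see \cite[Section 8]{ckosw}. The only estimate that we quote is Weil's.

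\section{Notation and background}

We assume that $f,g$ are not both constant and that the domain is nonempty, and we fix an integer $a$ in it. A bar denotes reduction mod $p$. For a polynomial or power series, $\ord$ is the least valuation of a coefficient. It extends to rational functions and to their $p$-adic limits, such as $\log(1+pu(X))$. When the denominators are units at $a$, it may be read off from the Taylor series at $a$. We write $|\cdot|_p=p^{-\ord(\cdot)}$, and $\log_p$ is the real logarithm to base $p$.

Let $e(\cdot)$ be the character of $\Q_p$ with kernel $\Z_p$ that has $e(k/p^m)=e_{p^m}(k)$. A congruence ``mod $1$'' is a congruence mod $\Z_p$. By Postnikov's formula (see \cite[Section 2]{cg}) there is a nonzero $c\in\Z_p$ with
\begin{equation}\label{post}
\chi(u)=e\big(p^{-m}c\log u+\epsilon(u-1)/4\big)\qquad(u\equiv1\bmod p).
\end{equation}
Here $\epsilon=1$ if $p=2$ and $\chi(-1)=-1$, and $\epsilon=0$ otherwise. Fix any such $c$, taking $p\nmid c$ if $\chi$ is primitive. Since $f'$ has no simple poles, $f'+cg'/g\ne0$. Put
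$$t:=\ord(f'+cg'/g),\qquad \CC:=p^{-t}(f'+cg'/g).$$
Let $B$ be the product of $f_-$ and the primitive squarefree polynomial having the same zeros as $f_-g_+g_-$. The domain is then given by $p\nmid B(x)$. With $r:=\max\{0,\deg f_+-\deg f_-\}$ we have $\deg B+r=D$, and $\CC=O(X^{r-1})$ at infinity. Therefore
\begin{equation}\label{AB}
\CC=A/B,\qquad A\in\Z_p[X],\quad \bar A\ne0,\quad \deg A\le D-1.
\end{equation}

Put $n_0=2$ for odd $p$ and $n_0=3$ for $p=2$, and let $T_D:=\lfloor\log_pD\rfloor$. We write $\tau P(y)=P(y+1)$ and $\partial=\tau-1$. Recall that $k!$ divides $\partial^ky^j$, and that $\partial^3=-3\tau\partial$ on functions of period $3$.

\section{Degenerate sums}

If $\bar g$ is nonconstant, write $\bar g=\bar h^{p^s}$ with $s$ maximal. Let $h$ be obtained by lifting the coprime numerator and denominator of $\bar h$, and put $g_0=h^{p^s}$. If $\bar g$ is constant, put $s=\infty$ and $g_0=g(a)$. In both cases $g/g_0\equiv1$ mod $p$, and we define
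\begin{equation}\label{ell}
H:=f+c\log(g/g_0),\qquad \ell:=\min\{\ord(H-H(a)),\ s+\ord(c)\}.
\end{equation}
The hypotheses of Theorem \ref{main} give $\ell=0$, because $H\equiv f$ mod $p$.

\begin{theorem}\label{degen}
For every prime power $p^m$ we have
\begin{equation}\label{degenub}
|S(\chi,g,f,p^m)|\le C_p\,p^{\frac\ell D}\,p^{m(1-\frac1D)},
\end{equation}
except possibly when $p$ is odd, $m-1=\ell=s+\ord(c)$, and the summand is constant on its domain.
\end{theorem}

The exception is needed, as $m=1$, $f=0$, $g=X^{p-1}$ shows. It does not arise if $\ell=0$ and $m\ge2$, so \eqref{mainub} follows. Nor does it arise if $\bar g$ is constant. In that case $\ell$ is the parameter of \cite[Section 3]{cg} (whenever it is less than $m$), and \cite[Question 3.1]{cg} asks whether $|S|\ll p^{\ell/\Delta}p^{m(1-1/\Delta)}$ with an absolute constant. By \eqref{degenub} this is true, even with $D$ in place of $\Delta$.

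\section{Background on prime moduli}

We use Weil's theorem in the following form \cite{weil}, \cite[\S3]{del}. Let $F,G\in\F_p(X)$, and let $\chi_1$ be a multiplicative character mod $p$. Let $\Sigma\subset\mathbb P^1(\overline{\F}_p)$ be a finite Galois-stable set containing $\infty$, the poles of $F$, and the zeros and poles of $G$. If $F$ has a pole of order prime to $p$, or if the summand below is nonconstant, then
\begin{equation}\label{weil}
\Big|\sum_{x\in\F_p\setminus\Sigma}\chi_1(G(x))e_p(F(x))\Big|\le(|\Sigma|+\deg F-2)\sqrt p.
\end{equation}
Since $\min\{1,y\}\le y^{2/d}$ for $d\ge2$, we have for all integers $d\ge1$
\begin{equation}\label{weil2}
\min\{1,(d-1)p^{-1/2}\}\le(d-1)^{2/d}p^{-1/d}<1.75\,p^{-1/d}.
\end{equation}

\section{Main results on local sums}

A \emph{phase of type} $(n,d)$ is a series $\Phi\in\Q_p[[X]]$ such that
$$\Phi'=p^{-n}W,\qquad W=\sum_{j\ge0}w_jX^j\in\Z_p[[X]],$$
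where $\bar W$ vanishes to order exactly $d-1$ at $0$. We attach to it
\begin{equation}\label{aj}
\Psi(y):=\Phi(py)=\Phi(0)+\sum_{j\ge1}a_jy^j,\quad a_j=\frac{w_{j-1}p^{j-n}}j,\qquad I(\Phi):=\int_{\Z_p}e(\Psi(y))\,dy.
\end{equation}
The integral is the mean value of a periodic function on $\Z$. A \emph{family of type} $(n,D)$ consists of at most $p$ phases $\Phi_\alpha$, of types $(n,d_\alpha)$, with $\sum(d_\alpha-1)\le D-1$. Its \emph{mass} is $M:=p^{-1}\sum|I(\Phi_\alpha)|$.

Put $\mu:=|2+e^{2\pi i/9}|/3=0.94658\ldots$ and $\mu':=|2+e^{2\pi i/729}|/3$. For each $p$ we define an increasing sequence $\kappa_d$, $d\ge2$, starting with $\kappa_2=0$.

For $p=2$, let $\kappa_3,\dots,\kappa_8$ be $2,\ 2.75,\ 4.5,\ 5.25,\ 6.75,\ 7.5$, and let
\begin{gather*}
\kappa_9=10+9\log_2\big(\cos\tfrac\pi8\cos\tfrac\pi{64}\big)=8.9563\ldots,\\
\kappa_d=\kappa_9+d-9+2\log\tfrac{d-1}8\qquad(d\ge10).
\end{gather*}

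For $p=3$, let $\kappa_d=(5d-3)/8$, apart from the smaller values $\kappa_2=0$ and
\begin{gather*}
\kappa_3=1,\quad\kappa_4=2,\quad\kappa_9=4.75,\quad\kappa_{11}=6.25,\quad\kappa_{12}=7,\\
\kappa_{10}=6+10\log_3(\mu\mu')=5.5002\ldots.
\end{gather*}

For $p\ge5$ and $d\ge3$, let $\kappa_d=d\log_p\lambda(d)$. Here $\lambda(d)=1.75$ if $p\ge11$, and $\lambda(d)=1.72$ if $p=7$. If $p=5$ then $\lambda(d)$ is $1.65$, $1.72$ or $1.9$ according as $d\le5$, $6\le d\le8$ or $d\ge9$.

In every case put $L_d:=d+\kappa_d$.

\begin{theorem}\label{local}
Every phase of type $(n,d)$ with $d\ge2$ has $|I(\Phi)|\le p^{(L_d-n)/d}$.
\end{theorem}

Call a family of type $(n,D)$ \emph{exceptional} if it has $p$ members, each with $d_\alpha-1=(D-1)/p$, and
$$(p,D,n)\in\{(2,5,5),\ (2,9,9),\ (2,9,10),\ (3,10,6)\}.$$

\begin{proposition}\label{step}
Let $n\ge n_0$ and $D\ge2$, and suppose that Theorem \ref{local} holds for this $n$. Then a family of type $(n,D)$ that is not exceptional has
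\begin{equation}\label{mass}
M\le p^{(\kappa_D-n)/D}.
\end{equation}
An exceptional family satisfies \eqref{mass} with $\kappa_D+1$ in place of $\kappa_D$.
\end{proposition}

The constants $C_p$ enter through the next lemma.

\begin{lemma}\label{const}
For all $D\ge2$ we have $p^{(\kappa_D+T_D)/D}\le C_p$.
\end{lemma}

\begin{proof}
For $p=2$ there is equality at $D=9$, and $\log_2C_2=1.3284\ldots$. The cases $D\le8$ are immediate. For $D\ge10$ it is enough that
$$2\log\tfrac{D-1}8+T_D-3\le0.328(D-9).$$
For $D\le15$ the left side is at most $(D-9)/4$. With $\log_2D$ in place of $T_D$, the inequality holds at $D=16$, and from there on the left side has derivative less than $0.23$.

For $p=3$ there is equality at $D=10$, so $C_3>3^{3/4}$. Every other $D$ has $\kappa_D+T_D\le3D/4$. This is seen by inspection for $D\le12$, and follows from $T_D\le(D+3)/8$ for $D\ge13$.

For $p\ge5$ the left side is at most the largest of
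$$1.65\cdot5^{1/5},\quad1.72\cdot5^{1/6},\quad1.9\cdot5^{1/9},\quad1.72\cdot7^{1/7},\quad1.75\cdot11^{1/11},$$
and these are all less than $2.277$.
\end{proof}

\section{Upper bound for $t-\ell$}

Let $\Sigma$ consist of $\infty$ and the zeros of $\bar B$ in $\overline{\F}_p$. For finite $\beta\in\Sigma$, let $N_\beta$ be its multiplicity in $\bar B$, and put $N_\infty=\deg B-\deg\bar B+r+1$. Then
\begin{equation}\label{sumN}
\sum_{\beta\in\Sigma}N_\beta=D+1,\qquad N_\beta\ge1.
\end{equation}
Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\Q_p$ in which each finite $\beta$ has a lift $b_\beta$. Put $z_\beta=1/(X-b_\beta)$ and $z_\infty=X$. The first part of the following proposition is a quantitative form of the $p$-adic Mittag-Leffler decomposition.

\begin{proposition}\label{poles}
There are $\gamma_{\beta,k}\in\mathcal O$, for $\beta\in\Sigma$ and $k\ge1$, such that
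\begin{equation}\label{decay}
\ord(\gamma_{\beta,k})=j\quad\Longrightarrow\quad k<(j+1)N_\beta\ \text{ and }\ k\le(j+1)D,
\end{equation}
and such that $F:=\sum_{\beta,k}\gamma_{\beta,k}z_\beta^k/k$ satisfies
\begin{equation}\label{HF}
H-H(a)\equiv p^t(F-F(a))\pmod{p^{t+1}}.
\end{equation}
Moreover $\ell\le t\le s+\ord(c)$, and if $t>\ell$ then
\begin{equation}\label{tl}
p^{t-\ell}\le\max_{\beta,k}|\gamma_{\beta,k}/k|_p<\max_\beta N_\beta.
\end{equation}
In particular $t-\ell\le T_D$.
\end{proposition}

\begin{proof}
By Hensel's lemma, $B$ is a unit times $\prod_{\beta\in\Sigma}B_\beta$ in $\mathcal O[X]$. Here $B_\infty\equiv1$ mod $p$, and for finite $\beta$ the factor $B_\beta$ is monic and congruent to $(X-b_\beta)^{N_\beta}$. Take partial fractions $\CC=\sum A_\beta/B_\beta$, with $\deg A_\beta<N_\beta$ for finite $\beta$. These $A_\beta$ lie in $\mathcal O[X]$, since $B/B_\beta$ is a unit in $\mathcal O[X]/(B_\beta)$. Hence so does $A_\infty$, and $\deg A_\infty\le N_\infty-2$ because $\CC=O(X^{r-1})$.

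For finite $\beta$, the fraction $A_\beta/B_\beta$ is a quotient of polynomials in $z_\beta$ of degree at most $N_\beta$. The numerator has no constant term and the denominator is $1$ mod $p$. Expanding geometric series, we may write
$$\frac{A_\beta}{B_\beta}=r_\beta z_\beta-\sum_{k\ge1}\gamma_{\beta,k}z_\beta^{k+1},\qquad\frac{A_\infty}{B_\infty}=\sum_{k\ge1}\gamma_{\infty,k}X^{k-1}.$$
Mod $p^{j+1}$ these series are polynomials of degree at most $(j+1)N_\beta$ and $(j+1)(N_\infty-1)-1$ respectively. This proves \eqref{decay}. It follows that $F$ converges, and $\CC=F'+\sum r_\beta z_\beta$.

Now $r_\beta\in\mathcal O$ is the sum of the residues of $\CC$ at the zeros of $B_\beta$. As $f'$ has no residues, $p^tr_\beta=ce_\beta$, where $e_\beta$ is the order of $\bar g$ at $\beta$. Since $\min\ord(e_\beta)=s$, we get $t\le s+\ord(c)$. If $s=\infty$ then $H'=p^tF'$. Otherwise let $h_1\equiv h$ mod $p$ be a constant multiple of $\prod(X-b_\beta)^{e_\beta/p^s}$. Then
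$$H'=p^tF'-cp^s\big(\log(h/h_1)\big)'.$$
Integrating the Taylor series at $a$ gives \eqref{HF} in both cases.

The identity $p^t\CC=H'+cg_0'/g_0$ shows that $\ell\le t$. If $\ell<t$, then \eqref{HF} gives $\ell=t+\ord(F-F(a))$, which implies the first inequality in \eqref{tl}. For the second, \eqref{decay} gives $|\gamma_{\beta,k}/k|_p\le kp^{-j}<N_\beta$.
\end{proof}

\section{The descent}

Let $\Phi$ have type $(n,d)$. Put $\sigma=\ord(W(pY))$ and $V(Y)=p^{-\sigma}W(pY)$. Then $\bar V$ is a nonzero polynomial, and
\begin{equation}\label{desc}
\deg\bar V\le\sigma\le d-1,\qquad\Psi'=p^{-n'}V,\qquad n':=n-1-\sigma\ge n-d.
\end{equation}
The \emph{children} of $\Phi$ are the phases $\Phi_\alpha(X)=\Psi(\alpha+X)$, $0\le\alpha<p$. The type of $\Phi_\alpha$ is $(n',d_\alpha)$, where $d_\alpha-1$ is the order of $\bar V$ at $\alpha$. So the children form a family of type $(n',d)$, and $I(\Phi)=p^{-1}\sum I(\Phi_\alpha)$.

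\begin{lemma}\label{basic}
Let $\Phi$ have type $(n,d)$.

i) If $d=1$ and $n\ge n_0$, then $I(\Phi)=0$.

ii) If $p=n=2$, then $\Psi$ is constant mod $1$ when $w_0+w_1$ is even, and $I(\Phi)=0$ otherwise.

iii) If $n=d+1$, $n'=1$ and $p\ge d+2$, then $|I(\Phi)|\le(d-1)p^{-1/2}$.

iv) If $d=2$, then $|I(\Phi)|\le p^{1-n/2}$.
\end{lemma}

\begin{proof}
i) Let $x\in p\Z_p$. The term of degree $j\ge2$ in $z$ of $\Phi(x+p^{n-1}z)$ has valuation at least $j(n-1)-n-\ord(j)\ge0$. So $\Phi(x+p^{n-1}z)\equiv\Phi(x)+W(x)z/p$ mod $1$, and $W(x)$ is a unit. Now average over $z$.

ii) By \eqref{aj}, $\Psi(y)\equiv\Psi(0)+(w_0y+w_1y^2)/2$ mod $1$.

iii) Here $a_j\in\Z_p$ for $j>d$, $pa_j\in\Z_p$ for $j\le d$, and $pa_d$ is a unit. Apply \eqref{weil}.

iv) We may take $n\ge3$. We have $\sigma=1$, $n'=n-2$ and $\deg\bar V=1$. If $n'\ge n_0$, only one child contributes, by (i), and we use induction. If $p=2$ and $n=4$, only one child contributes, by (ii). There remains $n=3$, where (iii) deals with $p\ge5$. For $p=3$ the only further term is $w_2y^3/3\equiv w_2y/3$, so we again have a quadratic Gauss sum. For $p=2$, \eqref{aj} shows that $\Psi(y)-\Psi(0)$ is $0$ mod $1$ for even $y$ and is a constant $\pm\frac14$ for odd $y$.
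\end{proof}

\section{Proof of Proposition \ref{step} for odd $p$}

We may suppose that $n>\kappa_D$. For $2\le d\le D$ put $x=x_d:=p(d-1)/(D-1)$. Members with $d_\alpha=1$ contribute nothing, and the $x_{d_\alpha}$ have sum at most $p$. So \eqref{mass} follows if, for each $d$,
\begin{equation}\label{term}
\min\{1,p^{(L_d-n)/d}\}\le x\,p^{(\kappa_D-n)/D}.
\end{equation}

\begin{lemma}\label{crit}
Each of the following conditions implies \eqref{term}:
\begin{align}
\kappa_D&\ge L_d-D\log_px,\label{c1}\\
\kappa_D&\ge L_d-d\log_px,\label{c2}\\
\kappa_D-\kappa_d&\ge\frac{D-d}{p-1}\Big(1+\frac p{D-1}\Big).\label{c3}
\end{align}
In particular \eqref{term} holds for $d=D$.
\end{lemma}

\begin{proof}
The left side of \eqref{term} is at most $p^{(L_d-n)/D}$, which deals with \eqref{c1}. Under \eqref{c2} it is at most $xp^{(\kappa_D-n)/d}$, and $n>\kappa_D$.

Condition \eqref{c3} rearranges to $L_d-\kappa_D\le D(x-1)/(p-1)$. If $1\le x\le p$, this gives \eqref{c1} by concavity of the logarithm. Suppose that $x<1$. From $(d-2)(D-d)\ge0$ we get $D/d\ge\frac12(1+p/x)$. Also $(\log p)/(p-1)\ge2/(p+1)$. Hence
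$$\frac Dd\cdot\frac{\log p}{p-1}\ge\frac{1+p/x}{1+p}\ge\frac{1+1/x}2\ge x^{-1/2}\ge\frac{\log(1/x)}{1-x},$$
and \eqref{c2} follows.
\end{proof}

\subsection{The primes $p\ge5$}
Let $D\ge3$ and $\lambda=\lambda(D)$. For $d=2$, conditions \eqref{c1} and \eqref{c2} read $\lambda p^{1-2/D}\ge D-1$ and $\lambda^{D/2}\ge D-1$. The first holds for $D\le5$. The second holds for $D\ge6$, since $1.72^3>5$ and $\sqrt{1.72}>6/5$.

For $d\ge3$ put $u=D/d$. We have $\lambda(d)\le\lambda$ and $(D-1)/(d-1)\le(3u-1)/2$. So \eqref{c1} and \eqref{c2} follow respectively from
$$(\lambda p)^{1-1/u}\ge\frac{3u-1}2\qquad\text{and}\qquad\lambda^{u-1}\ge\frac{3u-1}2.$$
Both are equalities at $u=1$. If the first holds at $u_0>1$, it holds on $[1,u_0]$, since the logarithm of the ratio of its two sides is concave in $1/u$. If the second holds at $u_0$, it holds for $u\ge u_0$, by convexity.

For $p\ge7$ both hold at $u_0=9/2$, as $12^{7/9}$ and $1.72^{7/2}$ exceed $6.6$. For $p=5$ and $D\ge9$ both hold at $u_0=7/2$, as $9.5^{5/7}$ and $1.9^{5/2}$ exceed $4.9$. For $p=5$ and $D\le8$ we have $u<3$, and the first holds at $u_0=3$ since $\lambda p>8$.

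\subsection{The prime $p=3$}
If $D\ge13$ then $\kappa_D-\kappa_d\ge\frac58(D-d)$, which gives \eqref{c3}. Let $D\le12$. For $5\le d<D$, the right side of \eqref{c1} is at most $(13d-3)/8-D\log_3x_d$. This is convex in $d$, so only $d=5$ and $d=D-1$ need checking. The table gives these values, and for $d\le4$ the smaller of the right sides of \eqref{c1} and \eqref{c2}, all rounded up.
$$\small
\begin{array}{c|cccccccccc}
D&3&4&5&6&7&8&9&10&11&12\\\hline
d=2&0.90&2&2.53&2.93&3.27&3.55&3.79&4&4.20&4.37\\
d=3&&1.48&2.16&3.01&4&4.43&4.79^*&5.11&5.40&5.66\\
d=4&&&2.31&2.79&3.42&4.17&5.04^*&6^*&6.39^*&6.74\\
d=5&&&&2.97&3.34&3.83&4.43&5.14&5.93&6.80\\
d=D-1&&&&&3.54&4.13&4.72&5.33&5.93&6.55\\\hline
\kappa_D&1&2&2.75&3.375&4&4.625&4.75&5.50..&6.25&7
\end{array}
$$
Only the starred entries exceed $\kappa_D$. In those four cases $(L_d-7)/d$ equals $-1,-\frac14,-\frac14,-\frac14$, while $\log_3x+(\kappa_D-7)/D$ exceeds $-0.52$, $-0.15$, $-0.15$, $-0.17$ respectively. So \eqref{term} holds for $n=7$, and hence for all $n\ge7$.

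This leaves $(D,n)=(9,5),(9,6),(10,6)$. Unless the family is exceptional, at most two members have $d_\alpha\ge4$, so $M\le\frac13(2+3^{(4-n)/3})$. This is less than $0.9$ for $n=5$ and less than $0.83$ for $n=6$. The right side of \eqref{mass} exceeds $0.96$, $0.85$, $0.94$ in the three cases. Finally, the claim for an exceptional family is trivial, since $\kappa_{10}+1>6$. \qed

\section{Proof of Proposition \ref{step} for $p=2$}

Again let $n>\kappa_D$. Let the values of $d_\alpha$ be $u\le v$, counting a missing member as $1$, and put $E=u+v-1\le D$. It is enough to show that $M\le2^{(\kappa_D-n)/E}$. If $v=1$ then $M=0$. If $u=1<v$ then $E=v$ and $M\le2^{(\kappa_v-n)/v}$, as required.

Let $u\ge2$. Then
$$2^{n/E}M\le2^{n/E-1}\big(\min\{1,2^{(L_u-n)/u}\}+\min\{1,2^{(L_v-n)/v}\}\big).$$
As a function of real $n$, the right side increases up to $L_u$, is convex on $[L_u,L_v]$, and then decreases. Therefore
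\begin{equation}\label{pair}
M\le2^{(\max\{L_u,J\}-n)/E},\qquad J:=L_v-E+E\log_2\big(1+2^{(L_u-L_v)/u}\big).
\end{equation}
We have $L_u\le\kappa_{2u-1}$ for $u\ne3,5$. Indeed there is equality for $u=2,4$; next $\kappa_{11}>11.4$, $\kappa_{13}>13.76$ and $\kappa_{15}>16$; and for $u\ge9$ the difference is $2\log2-1>0$. Also $L_3\le\kappa_6$ and $L_5\le\kappa_{10}$.

Case i. Suppose that $u<v$ and $E\le10$. Then $L_u\le\kappa_{2u}\le\kappa_E$. The largest values of $J$, rounded up, are as follows, and each is less than $\kappa_E$.
$$
\begin{array}{c|ccccccc}
E&4&5&6&7&8&9&10\\\hline
(u,v)&(2,3)&(2,4)&(3,4)&(3,5)&(4,5)&(4,6)&(5,6)\\
J&2.748&3.03&5.18&5.56&7.08&7.16&9.61
\end{array}
$$

Case ii. Suppose that $u<v$ and $E\ge11$. Put $\rho_d=\kappa_9-9+2\log\max\{1,\frac{d-1}8\}$, so that $\kappa_d\le d+\rho_d$, with equality for $d\ge9$. The proof of \eqref{pair} applies with $L_u,L_v$ increased to $2u+\rho_v$ and $2v+\rho_v$. The first of these is at most $\kappa_E$.

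To bound the new $J$ we use
$$2^y-1\ge y^{\log4}\ge4^{1-1/y}\qquad(0<y\le1).$$
The first inequality holds because $(2^y-1)y^{-\log4}$ decreases on $(0,1]$, which amounts to $y\le2(1-2^{-y})$. The second is $\log y\ge1-1/y$. Taking $y=u/v$ gives
$$J\le2v+\rho_v-E+\frac{Eu}v=E+\rho_v+\frac{2-(v-u-1)(u-2)}v\le E+\rho_v+\frac2v.$$
If $v\ge9$ then $\rho_E-\rho_v\ge2\log\frac v{v-1}>\frac2v$. Otherwise $v$ is $7$ or $8$, and $\rho_E-\rho_v\ge2\log\frac54>\frac27$. Thus $J\le\kappa_E$.

Case iii. Suppose that $u=v$, so that $J=L_u$. By the inequalities after \eqref{pair}, we are done unless $(u,D)=(3,5)$ or $(5,9)$. In these two cases $M\le2^{(L_u-n)/u}$ gives \eqref{mass} for $n\ge6$ and $n\ge11$ respectively. The remaining families are the exceptional ones, and for them we use \eqref{pair} with $L_u\le\kappa_D+1$. \qed

\section{The exceptional families}

\begin{lemma}\label{two}
Let $p=2$, and let $\Phi$ have type $(n,d)$ with $\bar W=(X^2+X)^{d-1}$. Then
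$$|I(\Phi)|\le\begin{cases}\cos\frac\pi8,&\text{if }(n,d)=(5,3);\\
\cos\frac\pi{32},&\text{if }(n,d)=(9,5);\\
\cos\frac\pi8\cos\frac\pi{64},&\text{if }(n,d)=(10,5).\end{cases}$$
Consequently an exceptional family of such phases satisfies \eqref{mass}.
\end{lemma}

\begin{proof}
Let $\omega$ be the indicator function of the odd integers. Then $\partial^k\omega=\pm2^{k-1}$, and for rational $\theta$ the mean of $e^{2\pi i\theta\omega}$ has modulus $|\cos\pi\theta|$. All congruences below are mod $1$.

\emph{Type $(5,3)$.} Since $w_3$ is even, \eqref{aj} shows that $4a_3$ is a unit, $4a_4\in\Z_2$, and $a_j\in\Z_2$ for $j\ge5$. As $\partial^3y^4=24y+36$, we get $\partial^3\Psi\equiv\frac12$. If $\sigma\le1$, some child has integral $0$ by Lemma \ref{basic}(i). If $\sigma=2$, Lemma \ref{basic}(ii) applies to the children. So either $|I(\Phi)|\le\frac12$ or $\Psi\equiv\Psi(0)+\theta\omega$. In the latter case $4\theta\equiv\frac12$. Since $\cos\frac{3\pi}8<\frac12$, we conclude that
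\begin{equation}\label{alt}
|I(\Phi)|\le\tfrac12\qquad\text{or}\qquad\Psi\equiv\Psi(0)\pm\omega/8.
\end{equation}

\emph{Types $(9,5)$ and $(10,5)$.} Now $w_5,w_6,w_7$ are even. So $2^{n-5}a_5$ is a unit and $2^{n-6}a_j\in\Z_2$ for $j\ge6$. Since $8\|5!$, this gives
\begin{equation}\label{d5}
2^{n-9}\,\partial^5\Psi\equiv\tfrac12.
\end{equation}
We have $n'\ge4$. If a child has $d_\alpha\le2$, Lemma \ref{basic} gives $|I(\Phi)|\le\frac34$. So we may assume that $\sigma=4$ and $\bar V=(Y^2+Y)^2$. Both children then have type $(n-5,3)$, and $\bar V(\alpha+X)=(X^2+X)^2$.

Let $n=9$. By \eqref{aj}, every coefficient $a_j$ of a child lies in $\frac14\Z_2$. So $e(\Phi_\alpha(2y)-\Phi_\alpha(0))$ has period $4$ and takes fourth roots of unity as values. If it is nonconstant then $|I(\Phi_\alpha)|\le|3+i|/4<0.8$, and $|I(\Phi)|<0.9$. If it is constant for both children then $\Psi\equiv\Psi(0)+\theta\omega$. By \eqref{d5}, $\theta$ is an odd multiple of $\frac1{32}$, and the bound follows.

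Let $n=10$. Apply \eqref{alt} to the children. Either $|I(\Phi)|\le\frac34$, or
$$\Psi\equiv\theta_0+\theta\omega+\eta/16,$$
where $\theta_0,\theta$ are constants, $\eta=\pm1$ and $\eta(y+2)=-\eta(y)$. In the latter case $|I(\Phi)|=\cos\frac\pi8\,|\cos\pi\theta|$. Now $\partial^5\eta=-4\partial\eta$ is divisible by $8$, so \eqref{d5} gives $32\theta\equiv\frac12$. Thus $\theta$ is an odd multiple of $\frac1{64}$.

For the last assertion, $\cos\frac\pi8<0.93<2^{-1/10}$ and $\cos\frac\pi{32}<0.996<2^{(\kappa_9-9)/9}$. The third bound equals $2^{(\kappa_9-10)/9}$.
\end{proof}

\begin{lemma}\label{three}
Let $p=3$. If $\Phi$ has type $(n,10)$ and its children form an exceptional family, then $|I(\Phi)|\le\mu\mu'=3^{(\kappa_{10}-6)/10}$.
\end{lemma}

\begin{proof}
Consider first any phase of type $(6,4)$, normalized by $\Psi(0)=0$. Here $3a_j\in\Z_3$ for $j\ge5$, so $\partial^4\Psi\equiv4!\,a_4=2w_3/3$ mod $1$. If a child has $d_\alpha=1$ then $|I|\le\frac23$. Otherwise all the children have type $(2,2)$, and \eqref{aj}, applied to them, shows that $\Psi$ has period $3$ mod $1$. Then
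$$9\Psi(y+2)-3\big(\Psi(0)+\Psi(1)+\Psi(2)\big)\equiv\partial^4\Psi(y)\equiv2w_3/3\pmod1$$
for all $y$. So $\Psi(y)\equiv k_y/9$, where the $k_y$ are integers with $k_0+k_1+k_2\equiv w_3\not\equiv0$ mod $3$. Unless two of the three ninth roots of unity coincide and the third is adjacent to them, their sum has modulus at most $1+2\cos\frac{2\pi}9$. Thus either $|I|<0.85$, or $\Psi$ is congruent to a constant plus $\varepsilon/9$ times the indicator function of one class mod $3$. In the latter case $|I|=\mu$, and $\varepsilon=\pm1$ is determined by $\varepsilon\equiv w_3$ mod $3$.

Now let $\Phi$ be as in the lemma. By \eqref{desc}, $\sigma=9$, $n=16$ and $\bar V=\pm(Y^3-Y)^3$. So its three children have type $(6,4)$ and share the same $\varepsilon$. If one of them has $|I|<0.85$ then $|I(\Phi)|<0.92<\mu\mu'$. Otherwise
$$\Psi\equiv\theta+\varepsilon\delta/9\pmod1,$$
where $\theta$ has period $3$, and $\delta$ is the indicator function of three classes mod $9$, one in each class mod $3$. Hence $|I(\Phi)|=\frac\mu3\big|\sum_{y=0}^2e(\theta(y))\big|$.

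By \eqref{aj}, $3^6a_{10}$ is a unit and $3^5a_j\in\Z_3$ for $j>10$. As $3^4\|10!$, the values of $\partial^{10}\Psi$ have valuation $-2$, and those of $\partial^{11}\Psi$ lie in $\frac13\Z_3$. Also $3\mid\partial^9\delta$, since $\partial^9\equiv\tau^9-1$ mod $3$. It follows that $\theta$ is nonconstant mod $1$, and that $\partial^{11}\theta=(-3\tau)^5\partial\theta$ takes values in $\frac13\Z_3$. So, up to a common factor, the $e(\theta(y))$ are $729$-th roots of unity that are not all equal. Their sum has modulus at most $3\mu'$.
\end{proof}

\section{Proof of Theorem \ref{local}}

We use induction on $n$. The bound is trivial for $n\le L_d$, and $d=2$ is Lemma \ref{basic}(iv). So let $d\ge3$ and $n>L_d$. Then $\kappa_d<n-d\le n'<n$, and it suffices to show that $|I(\Phi)|\le p^{(\kappa_d-n')/d}$.

If $n'\ge n_0$, apply Proposition \ref{step} to the children. This is enough unless they form an exceptional family. In that case $\bar V=\pm(Y^p-Y)^{(d-1)/p}$, because $\deg\bar V\le d-1$. Lemma \ref{two} or Lemma \ref{three} then gives the bound.

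If $n'<n_0$ then $\kappa_d<n_0-1$. This forces $p\ge5$, $n=d+1$, $n'=1$ and $p>\lambda(d)^d>d+1$. By Lemma \ref{basic}(iii) and \eqref{weil2}, it remains to check that $(d-1)^{2/d}\le\lambda(d)$. This is clear for $p\ge11$. For $p\le7$ we must have $d=3$, since $1.65^4>7$, and $2^{2/3}<1.65$. \qed

\section{Proofs of Theorem \ref{degen} and Corollary \ref{cor}}

Put $n=m-t$. For each class $\alpha$ mod $p$ in the domain, let
$$\Phi_\alpha(X)=p^{-m}\Big(f(\alpha+X)+c\log\frac{g(\alpha+X)}{g(\alpha)}\Big)+\frac\epsilon4\,g(\alpha+X).$$
By \eqref{post}, the summand at $\alpha+py$ is a unimodular constant times $e(\Phi_\alpha(py))$. Thus $p^{-m}|S|\le M:=p^{-1}\sum|I(\Phi_\alpha)|$. Also
\begin{equation}\label{top}
p^n\Phi_\alpha'(X)=\CC(\alpha+X)+\epsilon2^{n-2}g'(\alpha+X).
\end{equation}
By \eqref{AB}, the $\Phi_\alpha$ form a family of type $(n,D)$ when $n\ge n_0$.

\begin{proof}[Proof of Theorem \ref{degen}]
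We must show that $\mathcal R:=p^{(m-\ell)/D}p^{-m}|S|$ is at most $C_p$. We may assume that $m>\ell$. The following observation will be used twice.

\smallskip\noindent
$(*)$\ \emph{If the domain is all of $\Z$, $t>\ell$ and $p^{t-\ell}\ge D-1$, then $\Sigma=\{\infty\}$.}
\smallskip

\noindent Indeed, a finite $\beta\in\Sigma$ would lie outside $\F_p$, and so would have a conjugate with the same $N_\beta$. Then \eqref{sumN} would give $\max N_\beta\le D-1$, contrary to \eqref{tl}. Note that when $\Sigma=\{\infty\}$, the function $\bar g$ is constant and $\bar\CC$ is a polynomial of degree less than $D$.

Case i. Suppose that $n\ge n_0$. If $D=1$ then $S=0$ by Lemma \ref{basic}(i), so let $D\ge2$. Whenever \eqref{mass} holds, Proposition \ref{poles} and Lemma \ref{const} give
$$\mathcal R\le p^{(\kappa_D+t-\ell)/D}\le C_p.$$
If the family is exceptional and $t-\ell<T_D$, the weaker bound in Proposition \ref{step} gives $\mathcal R\le C_p$ in the same way.

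Suppose then that the family is exceptional and $t-\ell=T_D$, so that $p^{t-\ell}=D-1$. By $(*)$, $\Sigma=\{\infty\}$ and $\bar\CC=\pm(X^p-X)^{(D-1)/p}$. For $p=2$, Lemma \ref{two} now gives \eqref{mass}. For $p=3$ the situation cannot occur. The coefficient $\gamma_{\infty,k}$ of $X^{k-1}$ in $\CC$ is a unit only for $k=4,10$. If it has valuation $j\ge1$ then $|\gamma_{\infty,k}/k|_3\le10(j+1)3^{-j}<9$, by \eqref{decay}. This contradicts \eqref{tl}.

Case ii. Suppose that $p=2$ and $n\le2$. If $m-\ell\le D$ then $\mathcal R\le2$ trivially. Since $m-\ell\le n+T_D$, we are left with $n=2$ and $(D,t-\ell)=(1,0)$ or $(2,1)$. It suffices to show that $M\le\frac12$, and this is clear if the domain omits a class. Otherwise $\Sigma=\{\infty\}$, by $(*)$ when $D=2$, and because $\deg B\le1$ when $D=1$. So $g'\equiv0$ mod $2$ in \eqref{top}, and $\bar\CC+\bar\CC'$ is a nonzero polynomial of degree at most $1$. By Lemma \ref{basic}(ii), at most one class contributes.

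Case iii. Suppose that $p$ is odd and $n\le1$. If $t>\ell$ then $p^{m-\ell}\le p^{2(t-\ell)}\le D^2$, so $\mathcal R\le D^{2/D}<2.1$. Otherwise $t=\ell=m-1$. If $p\le2^D$ then $\mathcal R\le2$, so let $p>2^D\ge2D$.

By \eqref{decay}, the terms of $F$ with $p\mid\gamma_{\beta,k}$ vanish mod $p$, since $(j+1)D<p^j$ for $j\ge1$. The other terms have $k<N_\beta$ and $k<p$. Let $F_1\in\F_p(X)$ be the reduction of $p^{-\ell}(H-H(a))$. By \eqref{HF}, its poles lie in $\Sigma$ and have orders less than $\min\{N_\beta,p\}$. So $|\Sigma|+\deg F_1\le D+1$, by \eqref{sumN}.

Extend the logarithm to a homomorphism $\Z_p^\times\to p\Z_p$. Then $\chi(u)=\chi_1(u)e(p^{-m}c\log u)$ for a character $\chi_1$ mod $p$. Since $s+\ord(c)\ge m-1$, the function $c\log g_0(x)$ is constant mod $p^m$ on the domain. Hence the summand is a constant multiple of $\chi_1(g(x))e_p(F_1(x))$. Now \eqref{weil} and \eqref{weil2} give $\mathcal R<1.75$, unless $F_1=0$ and the summand is constant. As $F_1=0$ forces $\ell=s+\ord(c)$, this is the excluded case.
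\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\ell\le t\le s$ and $p^s\le\deg_p(g)\le\Delta$. The second bound follows from Theorem \ref{degen}, because in the excluded case $m=s+1\le2s$.

For the first bound, note that if the domain is all of $\Z$ then $\bar h$ has no zero or pole in $\F_p$. Then $\deg\bar h\ge2$, so $2p^t\le\Delta$.

Let $n\ge n_0$. We may assume that $\Delta\ge2$, and we regard the $\Phi_\alpha$ as a family of type $(n,\Delta)$. We have $t\le T_\Delta$. If the family is exceptional then $2p^t\le\Delta=p^{T_\Delta}+1$, so $t<T_\Delta$. In both cases Proposition \ref{step} and Lemma \ref{const} give the bound.

Let $n<n_0$. For odd $p$ we have $p^m\le p^{2t}\le\Delta^2$, and the trivial bound suffices. For $p=2$, either $2^m\le2\Delta\le2^\Delta$, or else the domain omits a class and $2^m\le4\Delta\le4^\Delta$. In both cases $|S|\le2\cdot2^{m(1-1/\Delta)}$ trivially.
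\end{proof}

\section{Extremal sums, completion of the proof of Theorem \ref{main}}

Take $(p,D,m,\rho)$ to be $(2,9,22,\frac1{8\cdot8!})$ or $(3,10,18,\frac2{9\cdot9!})$, and put
$$R(y)=\rho\sum_{j\ge D}\frac{p^{j-D}y^j}j.$$
We first find a periodic function $P$ with $\partial^DP\equiv\partial^DR$ mod $1$. Write $h_i=\partial^Dy^{D+i}/D!$, which is an integer polynomial.

For $p=2$ we have $h_1=10y+45$, $h_2=55y^2+495y+1155$ and $h_3=220y^3+2970y^2+13860y+22275$. So
$$\partial^9R\equiv\tfrac18\big(1+\tfrac95h_1+\tfrac{36}{11}h_2+6h_3\big)\equiv-\tfrac y4\pmod1.$$
Let $P=\delta/8+\iota/64$, where $\delta$ and $\iota$ are the indicator functions of $\{-1,0,1,2\}$ mod $8$ and of $\{0,1\}$ mod $4$. Over a period starting at $y=0$,
$$\partial^9\delta=(0,-48,68,-48,0,48,-68,48),\qquad\partial^9\iota=(0,-16,0,16).$$
Hence $\partial^9P\equiv-y/4$ as well. The mean of $e(P)$ has modulus $\cos\frac\pi8\cos\frac\pi{64}$.

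For $p=3$ we have $h_1=11(y+5)$ and $h_2=66(y+5)^2+55$. So
$$\partial^{10}R\equiv\tfrac29\big(1+\tfrac{30}{11}h_1+\tfrac{15}2h_2\big)\equiv\tfrac29+\tfrac{2y}3\pmod1.$$
Let $P=\delta/9-\iota/729$, where $\delta$ and $\iota$ are the indicator functions of $\{0,1,2\}$ mod $9$ and of $2$ mod $3$. Then
\begin{gather*}
\partial^{10}\delta=(27,27,-84,135,-162,168,-162,135,-84),\\
\partial^{10}\iota=(-162,81,81).
\end{gather*}
Hence $\partial^{10}P\equiv\partial^{10}R$. The mean of $e(P)$ has modulus $\mu\mu'$.

In both cases Newton's formula gives $P\equiv R+Q$ mod $1$, where
$$Q(y)=\sum_{0\le j<D}\partial^j(P-R)(0)\binom yj.$$
Put $c=-\rho\,p^{m-D}$, which has valuation $3$ for $p=2$ and $2$ for $p=3$. Let $\chi$ be a character mod $p^m$ satisfying \eqref{post} with this $c$ and $\epsilon=0$, and let
$$g(X)=1-X,\qquad f(X)=c\sum_{j=1}^{D-1}\frac{X^j}j+p^mQ(X/p).$$

For $p=2$, each $\partial^j(P-R)(0)/j!$ with $j<D$ lies in $2^{-13}\Z_2$, so $2\mid p^mQ(X/p)$. For $p=3$ these numbers lie in $3^{-6}\Z_3$. To see this for the term $\iota/729$, note that for $j\ge1$ the function $\partial^j\iota$ is divisible by $3^{\lfloor(j-1)/2\rfloor}$, and hence by $j!$ in $\Z_3$. So $27\mid p^mQ(X/p)$.

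Thus $f\in\Z_p[X]$ and $\bar f=\pm X^{D-1}$. Replace the coefficients of $f$ by integers congruent to them mod $p^m$. Then $\deg_p(f)>0$ and $\deg(f)+\mathcal Z(g)=D$.

The class $1$ mod $p$ is outside the domain. For $p=3$ we have $t=2$ and $\bar\CC=\pm X^9/(1-X)$, so the class $2$ mod $3$ contributes nothing, by Lemma \ref{basic}(i). At $x=py$ the summand is $e(R(y)+Q(y))=e(P(y))$. Therefore
$$\frac{|S|}{p^{m(1-1/D)}}=p^{\frac mD-1}\Big|\int_{\Z_p}e(P(y))\,dy\Big|=C_p,$$
since $m/D-1$ is $13/9$ for $p=2$ and $4/5$ for $p=3$. \qed

\begin{remark}
For fixed $p$, the best constant in \eqref{mainub} for a given $D$ tends to $p^{1/(p-1)}$ as $D\to\infty$. For the upper bound, repeat the induction with $\kappa_d=2+(d+p\log(d-1))/(p-1)$. Lemma \ref{crit} is valid for every prime, and \eqref{c3} now always holds. Since $\kappa_d\ge n_0-1$, no other cases arise, and $\mathcal R\le p^{(\kappa_D+T_D)/D}$. For the lower bound, take $f=X(X-1)\cdots(X-D+1)$, $g=1$ and $m=\ord(D!)$, so that $S=p^m$.
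\end{remark}

\end{document}
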